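\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Non-Archimedean Wave Equations of Arbitrary Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the equation $D_t^\alpha F-D_x^{\beta ,n}F=0$ over a non-Archimedean local field, in the class of solutions radial in $t$. For all orders $\alpha ,\beta >0$ and an arbitrary initial distribution we give a necessary and sufficient condition for solvability, both when the equation is imposed for $t\ne 0$ and when it is imposed everywhere. The first problem is well-posed in $L_r$, $1\le r\le \infty$, if and only if $\beta /\alpha$ is an integer, or $\alpha >1$ and 1 lies outside the closure of $\alpha \Z +\beta \Z$. The inhomogeneous problem is well-posed exactly in the latter case.
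\end{abstract}

\bigskip
{\bf Key words:} local field, wave equation, Cauchy problem, radial solution, small denominators

{\bf MSC 2020}. Primary: 11S80; 35S10. Secondary: 35L99.

\section{INTRODUCTION}

In the analysis of complex-valued functions over a non-Archimedean local field $K$, derivatives are replaced by Vladimirov's operator $D^\alpha$, with the symbol $|\tau |^\alpha$, and by its version $D^{\beta ,n}$ on $K^n$, with the symbol $\|\xi \|^\beta =\max_j|\xi_j|^\beta$; see \cite{K01,T,VVZ}. Evolution equations whose time variable also runs over $K$ are difficult to treat. Even $D_t^\alpha -D_x^\alpha$ has no fundamental solution \cite{V}.

Kochubei \cite{K08} found that the situation improves for {\it radial} solutions, those depending on $t$ only through $|t|$. For $\alpha =\beta$ and a test function $\varphi$, he constructed a bounded locally constant radial solution of the problem
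\begin{gather}
D_t^\alpha F-D_x^{\beta ,n}F=0,\label{eq}\\
F(0,x)=\varphi (x),\label{ic}
\end{gather}
and proved a uniqueness theorem. Kochubei and Serdiuk \cite{KS} (see also \cite{S}) extended this, over $\mathbb Q_p$ and for test functions with zero integral, to the case $\beta /\alpha \in \mathbb N$. They also obtained a finite domain of dependence and an $L_1$-estimate. These are the strongest results known to us. For other orders the problem is regarded in \cite{KS} as unsolvable, and in \cite{K08} no satisfactory theory of the inhomogeneous equation is expected.

In this paper we solve the problem \eqref{eq}, \eqref{ic} for all orders and all initial distributions. As is usual for a Cauchy problem, we impose the equation for $t\ne 0$ and require continuity at $t=0$ (compare the treatment of radial equations in \cite{K14}). The only growth conditions are those under which the two terms of \eqref{eq} are defined. Let $q$ be the cardinality of the residue field, and let $\Delta_N$ be the Fourier projection onto the sphere $\|\xi \|=q^N$. Put
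\begin{equation}\label{dN}
d_N=\begin{cases}
\dist (\beta N+1,\alpha \Z ), & \text{if $\alpha >1$;}\\
1, & \text{if $\alpha \le 1$, $\beta N\in \alpha \Z$;}\\
0, & \text{if $\alpha \le 1$, $\beta N\notin \alpha \Z$.}
\end{cases}
\end{equation}
Our main result (Theorem 1) is that a solution exists if and only if
\begin{equation}\label{crit}
\Delta_N\varphi =0\ \text{ whenever $d_N=0$},\qquad \sum_{N\le 0,\ d_N>0}\frac{q^{\beta N}|(\Delta_N\varphi )(0)|}{d_N}<\infty .
\end{equation}
We also determine when it is unique. Theorem 2 gives the corresponding criterion when the equation is required to hold at $t=0$ too, as in \cite{K08,KS}. Already for $\alpha =\beta$, these theorems remove the assumptions of compact support, local constancy and boundedness made in \cite{K08}.

Next we find all the orders for which every test function gives rise to a bounded solution (Corollary 2). For each $\alpha >1$ they include every $\beta$ outside a set of Hausdorff dimension zero. Well-posedness in $L_r$ is more restrictive and is equivalent to $\inf_Nd_N>0$ (Theorem 4). For integer orders this means that $\alpha =1$ or $\gcd (\alpha ,\beta )>1$. Finally, the inhomogeneous problem is well-posed if and only if, in addition, $\alpha >1$ (Theorem 5). This covers the original wave equation of any order $\alpha >1$.

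The new solutions contain a term of order $|t|^{\alpha -1}$ near $t=0$. They are built from the Green function of $D^\alpha -\lambda$, studied in connection with point interactions by Kochubei \cite{K01} and by Albeverio, Kuzhel and Torba \cite{AKT}. The numbers \eqref{dN} appear because the value of this function at the origin vanishes exactly for $\lambda =q^{\alpha m-1}$, $m\in \Z$. The resulting small denominators resemble those found by Bourgin and Duffin \cite{BD} in the Dirichlet problem for the vibrating string.

\section{Preliminaries}

{\bf 2.1. Test functions and distributions.} The absolute value on $K$ is normalized, so that its nonzero values are $q^N$, $N\in \Z$. The Haar measure of the unit ball in $K^n$ equals 1. We denote by $\D (K^n)$ the space of compactly supported locally constant functions, and by $\D'(K^n)$ the space of all linear functionals on it, with weak convergence. A distribution supported at the origin is a multiple of $\delta$. See \cite{K01,VVZ} for these notions.

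The norm in $L_r(K^n)$ is written $\|\cdot \|_r$. The letters $C,C'$ denote positive constants depending only on $q,n,\alpha ,\beta$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Throughout,
$$
\kappa =1-q^{-1},\qquad z_j=q^{\alpha j},\qquad \lambda_N=q^{\beta N}.
$$

\medskip
{\bf 2.2. Projections.} For $f\in \D'(K^n)$, let $(P_Nf)(x)$ be the mean value of $f$ over the ball $\|y-x\|\le q^{-N}$. Thus $P_N$ is the Fourier multiplier by the indicator of $\|\xi \|\le q^N$. It is symmetric and contracts every $L_r$-norm. Also $P_NP_L=P_{\min (N,L)}$, and $P_Nf\to f$ as $N\to +\infty$. Put
$$
\Delta_N=P_N-P_{N-1},\qquad [f]_N=(\Delta_Nf)(0).
$$
If $\Delta_Nf=0$ for all $N$, then $f=P_Nf$ for all $N$, so that $f$ is a constant. For $\psi \in \D (K^n)$,
\begin{equation}\label{pair}
\langle \Delta_Nf,\psi \rangle =\begin{cases}
0, & \text{if $N$ is large;}\\
[f]_N\int \psi \,d^nx, & \text{if $-N$ is large,}\end{cases}
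\end{equation}
with thresholds depending only on $\psi$. Hence, for arbitrary numbers $c_N$, the series
\begin{equation}\label{ren}
{\sum_N}'c_N\Delta_Nf:=\sum_{N>0}c_N\Delta_Nf+\sum_{N\le 0}c_N(\Delta_Nf-[f]_N)
\end{equation}
converges in $\D'(K^n)$, and $\Delta_N$ maps its sum to $c_N\Delta_Nf$. Note also that $|[f]_N|\le \|\Delta_Nf\|_r\le 2\|f\|_r$ for $N\le 0$.

\medskip
{\bf 2.3. Pseudo-differential operators.} We define
$$
D^{\beta ,n}f=\sum_{N\in \Z}q^{\beta N}\Delta_Nf\quad \text{on}\quad
\D'_\beta (K^n)=\Big\{ f\in \D'(K^n):\ \sum_{N\le 0}q^{\beta N}|[f]_N|<\infty \Big\} ,
$$
and $D^\alpha =D^{\alpha ,1}$. By \eqref{pair}, $\D'_\beta$ is the set of all distributions for which this series converges absolutely on every test function. It contains all the spaces $L_r$. For $f\in \D'_\beta$,
\begin{equation}\label{Dproj}
\Delta_ND^{\beta ,n}f=q^{\beta N}\Delta_Nf,\qquad \lim_{N\to -\infty}(P_ND^{\beta ,n}f)(0)=0.
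\end{equation}
The definition agrees with the familiar hyper-singular integral \cite{K01,VVZ}.

\begin{lem}
Let $f$ be locally integrable. If
\begin{equation}\label{tail}
\int_{\|x\|>1}|f(x)|\,\|x\|^{-n-\beta}\,d^nx<\infty ,
\end{equation}
then $f\in \D'_\beta$, and on any ball where $f$ is constant,
\begin{equation}\label{hyp}
(D^{\beta ,n}f)(x)=\frac{1-q^\beta}{1-q^{-n-\beta}}\int_{K^n}\|y\|^{-n-\beta}[f(x-y)-f(x)]\,d^ny.
\end{equation}
Conversely, if $f\in \D'_\beta$ depends only on $\|x\|$, then \eqref{tail} holds.
\end{lem}

{\it Proof.} The sum of $q^{(n+\beta )N}$ over all $N$ with $q^N\|y\|\le 1$ equals $\|y\|^{-n-\beta}/(1-q^{-n-\beta})$. Hence \eqref{tail} implies
\begin{equation}\label{means}
\sum_{N\le 0}q^{\beta N}|(P_Nf)(0)|<\infty ,
\end{equation}
and $f\in \D'_\beta$. If $f$ is constant near $x$, summation by parts gives
$$
(D^{\beta ,n}f)(x)=(1-q^\beta )\sum_Nq^{\beta N}[(P_Nf)(x)-f(x)],
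$$
which is \eqref{hyp}. Conversely, $f\in \D'_\beta$ implies \eqref{means}, because $(P_Nf)(0)=(P_0f)(0)-\sum_{N<L\le 0}[f]_L$. The value of a radial $f$ on the sphere $\|x\|=q^{-N}$ is $(1-q^{-n})^{-1}(P_Nf-q^{-n}P_{N+1}f)(0)$, and \eqref{tail} follows. $\qquad \blacksquare$

\medskip
{\bf 2.4. Radial functions.} Denote by $\mathcal R$ the set of continuous radial functions on $K$ belonging to $\D'_\alpha (K)$. By Lemma 1, these are exactly the continuous radial functions for which the integral \eqref{hyp} for $D^\alpha$ converges absolutely at every $t\ne 0$. The functions
$$
\omega_j(t)=\begin{cases}
1, & \text{if $|t|\le q^{-j}$;}\\
-1/(q-1), & \text{if $|t|=q^{1-j}$;}\\
0, & \text{if $|t|>q^{1-j}$}\end{cases}
$$
are the radial eigenfunctions used in \cite{K08}. We have $\Delta_j\delta =\kappa q^j\omega_j$ and $D^\alpha \omega_j=z_j\omega_j$.

Let $u$ be continuous and radial. Then $\Delta_ju$ is radial, is constant for $|t|\le q^{-j}$, vanishes for $|t|>q^{1-j}$, and has zero integral. Therefore $\Delta_ju=[u]_j\omega_j$, and
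\begin{equation}\label{exp}
u(t)=u(0)+\sum_{j\in \Z}[u]_j(\omega_j(t)-1).
\end{equation}
Only the terms with $q^j|t|>1$ are present here, and for them $1\le 1-\omega_j(t)\le 2$. By continuity, $[u]_j\to 0$ as $j\to +\infty$.

\begin{lem}
Let $u\in \mathcal R$, and let $g$ be continuous and radial on $K$. Then $D^\alpha u=g$ for $t\ne 0$ if and only if $(P_jg)(0)\to 0$ as $j\to -\infty$ and, for some $c\in \mathbb C$,
$$
z_j[u]_j=[g]_j+c\kappa q^j,\quad j\in \Z .
$$
\end{lem}

{\it Proof.} The equation means that $v=D^\alpha u-g-c\delta$ vanishes for some $c$. This happens if and only if all $\Delta_jv$ vanish and $(P_jv)(0)\to 0$ as $j\to -\infty$. It remains to use \eqref{Dproj}. $\qquad \blacksquare$

\section{Radial Eigenfunctions}

{\bf 3.1. Solutions outside the origin.} Consider, for $\lambda \ge 0$, the equation
\begin{equation}\label{eig}
(D^\alpha u)(t)=\lambda u(t),\quad t\ne 0.
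\end{equation}
For $\alpha >1$ put
$$
M(\lambda )=\kappa \sum_{j\in \Z}\frac{q^j}{z_j-\lambda},\qquad
\Gamma (t,\lambda )=\kappa \sum_{q^j|t|>1}\frac{q^j}{z_j-\lambda}(\omega_j(t)-1).
$$
The function $M$ is meromorphic on $\mathbb C\setminus \{0\}$, with simple poles $z_j$. The sum $M(\lambda )+\Gamma (t,\lambda )$ is the Green function considered in \cite{AKT}. If $0\le \lambda \le |t|^{-\alpha}$, then $z_j-\lambda \asymp z_j$ in all the terms of $\Gamma$, so that
\begin{equation}\label{Gam}
-\Gamma (t,\lambda )\asymp |t|^{\alpha -1},\qquad 0\le \lambda \le |t|^{-\alpha}.
\end{equation}
A shift of the index shows that $\Gamma (t,0)$ is a constant multiple of $|t|^{\alpha -1}$.

\begin{prop}
The solutions $u\in \mathcal R$ of \eqref{eig} are as follows.

{\rm (a)} If $\lambda =z_k$, they are the multiples of $\omega_k$.

{\rm (b)} For any other $\lambda >0$, there is only the zero solution if $\alpha \le 1$. If $\alpha >1$, they are the multiples of $M(\lambda )+\Gamma (t,\lambda )$.

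{\rm (c)} If $\lambda =0$, they are the constants for $\alpha \le 1$, and the functions $c_1+c_2|t|^{\alpha -1}$ for $\alpha >1$.
\end{prop}

{\it Proof.} By Lemma 2, the equation is equivalent to the relations
$$
(z_j-\lambda )[u]_j=c\kappa q^j\quad (j\in \Z ),\qquad \lim_{j\to -\infty}\lambda (P_ju)(0)=0.
$$
If $\lambda =z_k$, then $j=k$ gives $c=0$. If $\alpha \le 1$, then $c=0$ because $[u]_j\to 0$ as $j\to +\infty$. In the remaining cases, for any $c$, the series \eqref{exp} with these coefficients converges locally uniformly to a function from $\mathcal R$. For $\lambda >0$ the second relation says that $u(0)=\sum_j[u]_j$. All the assertions now follow from \eqref{exp}. $\qquad \blacksquare$

\medskip
{\bf 3.2. Exceptional values.} Let $\alpha >1$ and $\lambda >0$. By Proposition 1, the value $u(0)$ can be prescribed unless $M(\lambda )=0$. The monotonicity of $M$ between its poles was noted in \cite{AKT}. The location of its zeros can be deduced from Kronecker's special case of Ramanujan's ${}_1\psi_1$ sum (see \cite{GR}); we give a direct argument.

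\begin{lem}
The positive zeros of $M$ are the numbers $\mu_m=q^{\alpha m-1}$, $m\in \Z$. All of them are simple.
\end{lem}

{\it Proof.} Since $M'>0$ on $(z_{m-1},z_m)$, this interval contains at most one zero, which is simple. It contains $\mu_m$, and $M(q^\alpha \lambda )=q^{1-\alpha}M(\lambda )$. Thus it suffices to show that $M(q^{-1})=0$. Expanding in geometric series, we get
$$
\sum_{j\ge 0}\frac{q^j}{q^{\alpha j}-q^{-1}}=\sum_{j,k\ge 0}q^{j-k-\alpha j(k+1)}
=\sum_{k\ge 0}\frac{q^{-k}}{1-q^{1-\alpha (k+1)}}=-\sum_{j<0}\frac{q^j}{q^{\alpha j}-q^{-1}},
$$
where $j=-k-1$ in the last step. $\qquad \blacksquare$

\medskip
{\bf 3.3. Normalized solutions.} Still assuming $\alpha >1$, let $d(\lambda )=\dist (1+\log_q\lambda ,\alpha \Z )$, so that $d(\lambda_N)=d_N$. For $d(\lambda )>0$ put
$$
w(\lambda )=\frac1{M(\lambda )},\qquad e_j(\lambda )=\frac{\kappa q^jw(\lambda )}{z_j-\lambda},\qquad E(t,\lambda )=\sum_{j\in \Z}e_j(\lambda )\omega_j(t).
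$$
The singularities at $\lambda =z_k$ are removable, with $w(z_k)=0$, $e_j(z_k)=\delta_{jk}$ and $E(t,z_k)=\omega_k(t)$. The function $E(\cdot ,\lambda )$ is the only solution of \eqref{eig} in $\mathcal R$ equal to 1 at the origin. It tends to 0 at infinity, and
\begin{equation}\label{EG}
E(t,\lambda )=1+w(\lambda )\Gamma (t,\lambda )\quad \text{for $\lambda |t|^\alpha \le 1$}.
\end{equation}

Denote $\theta (s)=\min (s,s^{1-\alpha})$, $s>0$. The sum of $\theta$ over a two-sided geometric progression is bounded in terms of its ratio.

\begin{lem}
If $d=d(\lambda )>0$ and $t\ne 0$, then
\begin{gather}
1+\lambda^{1/\alpha -1}|w(\lambda )|\asymp d^{-1},\label{e1}\\
|e_j(\lambda )|+d\lambda |e_j'(\lambda )|\le Cd^{-1}\theta (q^j\lambda^{-1/\alpha}),\label{e2}\\
\left| E(t,\lambda )-\mathbf 1_{\{\lambda |t|^\alpha \le 1\}}\right| \le Cd^{-1}\theta (|t|^{-1}\lambda^{-1/\alpha}),\label{e3}\\
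C^{-1}d^{-1}\le \sup_{|s|\le q^2\lambda^{-1/\alpha}}|E(s,\lambda )|\le \sup_{s\in K}|E(s,\lambda )|\le \sum_j|e_j(\lambda )|\le Cd^{-1}.\label{e4}
\end{gather}
\end{lem}

{\it Proof.} The assertions are invariant under the substitution $\lambda \to q^\alpha \lambda$, $j\to j+1$, $|t|\to |t|/q$. We may therefore assume that $\lambda \in I=[z_{-1},z_0]$. On $I$ we have $d\asymp |\lambda -\mu_0|$. By Lemma 3, the functions $w,e_{-1},e_0$ are analytic on $I$ apart from a simple pole at $\mu_0$. This proves \eqref{e1}, and \eqref{e2} for $j=-1,0$. For other $j$, \eqref{e2} follows from $|z_j-\lambda |\asymp \max (1,z_j)$.

Summing \eqref{e2} over all $j$, we get the upper bound in \eqref{e4}. To obtain \eqref{e3}, we sum over $q^j|t|>1$ in the expansion \eqref{exp} if $\lambda |t|^\alpha \le 1$, and over $q^j|t|\le q$ in the definition of $E$ otherwise.

Finally, $e_{-1}$ and $e_0$ have no common zero on $I$, whence $|e_{-1}|+|e_0|\asymp d^{-1}$. Each of them is a difference of two mean values of $E$ over balls contained in $|s|\le q^2$. This gives the lower bound in \eqref{e4}. $\qquad \blacksquare$

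\medskip
For $d_N>0$ we write $E_N(t)=E(t,\lambda_N)$ and $w_N=w(\lambda_N)$. If $\alpha \le 1$ and $d_N>0$, then $\lambda_N=z_k$ for some $k$. In this case we put $E_N=\omega_k$, $e_j(\lambda_N)=\delta_{jk}$, $w_N=0$, and omit all the terms containing $\Gamma$. The estimate \eqref{e4} remains true, with $d=d_N=1$.

\section{Cauchy Problems}

{\bf 4.1. A criterion for solvability.} We call a mapping $F:\ K\to \D'(K^n)$ a {\it solution} of \eqref{eq} if $F(t)\in \D'_\beta (K^n)$ for $t\ne 0$ and, for every $\psi \in \D (K^n)$, the function $F_\psi (t)=\langle F(t),\psi \rangle$ belongs to $\mathcal R$ and satisfies
\begin{equation}\label{weak}
(D^\alpha F_\psi )(t)=\langle D^{\beta ,n}F(t),\psi \rangle ,\quad t\ne 0.
\end{equation}
The condition \eqref{ic} means that $F(0)=\varphi$.

\begin{teo}
Let $\alpha ,\beta >0$ and $\varphi \in \D'(K^n)$. The problem \eqref{eq}, \eqref{ic} has a solution if and only if \eqref{crit} holds.

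If $\alpha \le 1$, the solution is unique. If $\alpha >1$ and $1\notin \alpha \Z +\beta \Z$, it is unique up to a summand $c|t|^{\alpha -1}$, $c\in \mathbb C$. If $\alpha >1$ and $1\in \alpha \Z +\beta \Z$, then the bounded solutions with $\varphi =0$ form an infinite-dimensional space.
\end{teo}

{\it Proof.} Let $F$ be a solution. By \eqref{Dproj}, the function $\langle \Delta_NF(t),\psi \rangle =F_{\Delta_N\psi}(t)$ satisfies \eqref{eig} with $\lambda =\lambda_N$. Proposition 1 and Lemma 3 show that $\Delta_N\varphi =0$ if $d_N=0$, and that
\begin{equation}\label{modes}
\Delta_NF(t)=E_N(t)\Delta_N\varphi \quad \text{if $d_N>0$}.
\end{equation}
For $\alpha \le 1$ and $d_N=0$, they give $\Delta_NF(t)\equiv 0$.

\smallskip
{\it Uniqueness.} Suppose that $\varphi =0$, and that $\alpha \le 1$ or $1\notin \alpha \Z +\beta \Z$. Then all $\Delta_NF(t)$ vanish. Thus $F$ does not depend on $x$, and Proposition 1(c) applies. In the remaining case $M(\lambda_N)=0$ for some $N$, and $\Gamma (t,\lambda_N)\Delta_Nf$ is a bounded solution with zero initial value for every $f\in \D (K^n)$.

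In the rest of the proof, $N$ runs only over the integers with $d_N>0$.

\smallskip
{\it Sufficiency.} Put $Y_N(t)=E_N(t)-1-w_N\Gamma (t,0)$. Then $Y_N(0)=0$, and the identity $(z_j-\lambda )e_j=\kappa q^jw$ gives
$$
z_j[Y_N]_j=\lambda_Ne_j(\lambda_N).
$$
By \eqref{exp} and \eqref{e4}, $|Y_N(t)|\le C|t|^\alpha \lambda_N/d_N$. Using the notation \eqref{ren}, set
\begin{equation}\label{sol}
F(t)=\varphi +\Gamma (t,0){\sum_N}'w_N\Delta_N\varphi +\sum_NY_N(t)\Delta_N\varphi .
\end{equation}

Fix $\psi \in \D (K^n)$ and let $b_N=\langle \Delta_N\varphi ,\psi \rangle$. By \eqref{crit} and \eqref{pair}, $\sum_N\lambda_N|b_N|/d_N<\infty$. Hence the series $y=\sum_Nb_NY_N$ converges locally uniformly, so that \eqref{sol} makes sense. The series $g=\sum_N\lambda_Nb_NE_N$ converges uniformly, and $g$ tends to 0 at infinity. We have $z_j[y]_j=[g]_j$, and $\sum_j|[g]_j|<\infty$ by \eqref{e4}. Therefore $y\in \mathcal R$, and $D^\alpha y=g$ for $t\ne 0$ by Lemma 2. By Proposition 1(c), the same is true of $F_\psi$.

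On the other hand, \eqref{sol} satisfies \eqref{modes}, and its remaining projections vanish. By \eqref{crit} and \eqref{e4}, $F(t)\in \D'_\beta$ and $\langle D^{\beta ,n}F(t),\psi \rangle =g(t)$. Thus $F$ is a solution.

\smallskip
{\it Necessity.} Let $F$ be a solution, and put $a_N=\lambda_N[\varphi ]_N$, $N\le 0$. We have to prove that $\sum |a_N|/d_N<\infty$. Since $F(t)\in \D'_\beta$, it follows from \eqref{modes} that
\begin{equation}\label{fixed}
\sum_{N\le 0}|a_NE_N(t)|<\infty \quad \text{for every $t\ne 0$}.
\end{equation}
If $\alpha \le 1$, then $E_N(1)=1$ for $N\le 0$, and we are done.

Let $\alpha >1$. By \eqref{Gam}, we can fix $t_0$, $0<|t_0|<1$, such that $|\Gamma (1,\lambda )-\Gamma (t_0,\lambda )|\asymp 1$ for $0\le \lambda \le 1$. Applying \eqref{EG} and \eqref{fixed}, first to $E_N(1)-E_N(t_0)$ and then to $E_N(1)$, we find that
\begin{equation}\label{first}
\sum_{N\le 0}|a_N|(1+|w_N|)<\infty .
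\end{equation}
If $\beta /\alpha$ is rational, then $d_N$ takes finitely many values, and the proof is complete.

Let $\beta /\alpha$ be irrational. At most one of the numbers \eqref{dN} vanishes, so we can choose $L\le 0$ such that none with an index $\le L$ does. Below, $N\le L$. By \eqref{weak}, the function $h(t)=(P_LF(t))(0)$, which belongs to $\mathcal R$, satisfies
$$
(D^\alpha h)(t)=g(t):=\sum_Na_NE_N(t),\quad t\ne 0.
$$
This series converges uniformly for $|t|\le 1$ by \eqref{Gam}, \eqref{EG} and \eqref{first}, and on every sphere by \eqref{fixed}. Hence $g$ is continuous and $[g]_j=\sum_Na_Ne_j(\lambda_N)$. For $j>0$, \eqref{first} gives $[g]_j=O(q^{(1-\alpha )j})$. For $j\le 0$, the sequence $[g]_j=z_j[h]_j-c\kappa q^j$ (Lemma 2) is absolutely summable, because $h\in \mathcal R$. Thus
\begin{equation}\label{gsum}
\sum_{j\in \Z}|[g]_j|<\infty .
\end{equation}

It remains to separate the terms with small $d_N$ in the sums $[g]_j$. Decomposing into partial fractions and using Lemma 3, we get
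$$
\sum_j\frac{e_j(\lambda )}{z_j-\mu_m}=\frac{M(\lambda )-M(\mu_m)}{M(\lambda )(\lambda -\mu_m)}=\frac1{\lambda -\mu_m}
$$
(for $\lambda =z_k$ the result is obvious). The function
$$
\rho_m(z)=\frac{\mu_mz}{(z-\mu_m)(z-\mu_{m+1})}
$$
is a linear combination of two such fractions, so that $\sum_j\rho_m(z_j)e_j(\lambda )=\rho_m(\lambda )$. It depends only on $z/\mu_m$, and $|\rho_m(z_j)|\le Cq^{-\alpha |j-m|}$. For $\lambda \le 1$, the inequality $\theta (s)\le s^{1-\alpha}$, together with \eqref{e2} and \eqref{e1}, gives
$$
\sum_j\min (1,z_j)|e_j(\lambda )|\le C\lambda^{1-1/\alpha}/d(\lambda )\le C'(1+|w(\lambda )|).
$$
In view of \eqref{first}, we may therefore change the order of summation for each fixed $m$:
$$
s_m:=\sum_j\rho_m(z_j)[g]_j=\sum_Na_N\rho_m(\lambda_N).
$$
By \eqref{gsum}, $\sum_m|s_m|<\infty$.

Fix $\varepsilon =\frac13\min (\beta ,\dist (\alpha ,\beta \Z ))>0$. Call a pair $(N,m)$ {\it close} if $\beta N+1$ differs by less than $\varepsilon$ from $\alpha m$ or from $\alpha (m+1)$. By the choice of $\varepsilon$, each $m$ belongs to at most one close pair. For all the other pairs, $|\rho_m(\lambda_N)|\le Cq^{-|\beta N-\alpha m|}$. Consequently,
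$$
\sum_{(N,m)\ \text{close}}|a_N\rho_m(\lambda_N)|\le \sum_m|s_m|+C\sum_N|a_N|<\infty .
$$
If $d_N<\varepsilon$, take $m$ with $|\beta N+1-\alpha m|=d_N$. This pair is close, and $|\rho_m(\lambda_N)|\asymp 1/d_N$. Hence $\sum |a_N|/d_N$ converges over these $N$. Over the others it converges by \eqref{first}. $\qquad \blacksquare$

\medskip
The criterion \eqref{crit} does not depend on radiality. Suppose that in the definition of a solution we only ask $F$ to be locally constant on $K\setminus \{0\}$, with each $F_\psi$ continuous and subject to the condition \eqref{tail} for $D^\alpha$. Then the mean of $F(\epsilon t)$ over $|\epsilon |=1$, a finite sum on each sphere, is a radial solution with the same initial value. For uniqueness, radiality is needed at all orders: if $|t_0|>q$, then $\omega_0(t-t_0)\Delta_0f$ satisfies \eqref{eq} and vanishes near $t=0$.

\bigskip
{\bf 4.2. Regular solutions.} We call a solution {\it regular} if $F(0)\in \D'_\beta$ and \eqref{weak} holds also for $t=0$, its left-hand side being the absolutely convergent integral \eqref{hyp}. By Lemma 1 and Fubini's theorem, the bounded locally constant radial solutions of \cite{K08,KS} are regular.

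\begin{teo}
The problem \eqref{eq}, \eqref{ic} has a regular solution if and only if $\varphi \in \D'_\beta (K^n)$ and $\Delta_N\varphi =0$ whenever $\beta N\notin \alpha \Z$. The regular solution is unique, and for $|t|=q^{-k}$,
\begin{equation}\label{mean}
F(t)=\frac{qP_{\lfloor \alpha k/\beta \rfloor}\varphi -P_{\lfloor \alpha (k+1)/\beta \rfloor}\varphi}{q-1}.
\end{equation}
\end{teo}

{\it Proof.} By \eqref{Gam}, the integral \eqref{hyp} for $D^\alpha \Gamma (\cdot ,\lambda )$ diverges at $t=0$. Hence, for a regular solution, Proposition 1 gives $\Delta_NF(t)\equiv 0$ if $\beta N\notin \alpha \Z$. The other projections are determined by \eqref{modes}, and the summand $c|t|^{\alpha -1}$ is excluded. This proves necessity and uniqueness.

Conversely, $d_N=d_0>0$ for $\beta N\in \alpha \Z$, so that our conditions imply \eqref{crit}. For these $N$ we have $w_N=0$, and \eqref{sol} takes the form
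\begin{equation}\label{regsum}
F(t)=\varphi +\sum_{\beta N\in \alpha \Z}(\omega_{\beta N/\alpha}(t)-1)\Delta_N\varphi .
\end{equation}
The function $\omega_{\beta N/\alpha}-1$ does not change its sign, and the expression \eqref{hyp} for it equals $\lambda_N$ at $t=0$. Since $\sum \lambda_N|\langle \Delta_N\varphi ,\psi \rangle |<\infty$, termwise integration proves \eqref{weak} for $t=0$. Finally, $(q-1)(\omega_j(t)-1)=\mathbf 1_{\{j>k+1\}}-q\mathbf 1_{\{j>k\}}$ and $\sum_{N>L}\Delta_N\varphi =\varphi -P_L\varphi$, which turns \eqref{regsum} into \eqref{mean}. $\qquad \blacksquare$

\medskip
For $\alpha =\beta$, \eqref{mean} is the convolution formula of \cite[Sect. 5.3]{K08}, now valid for all admissible data. Note that $\omega_0(t)\Delta_0f$ is a regular solution for any orders. Thus the statement in \cite[Theorem 4.1]{KS} that only the zero solution exists for $\beta /\alpha \notin \mathbb N$ has to be replaced by the condition of Theorem 2.

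We can also settle the modified Cauchy problem, treated in \cite{K08} for $\gamma =n-1$ and $\varphi \in \D (K^n)$. The derivative at $t=0$ is again understood as an absolutely convergent integral, for each $F_\psi$.

\begin{cor}
Let $\alpha =\beta$, $\gamma >0$, $\varphi \in \D'(K^n)$. A regular solution of \eqref{eq} with $(D_t^\gamma F)(0)=\varphi$ exists if and only if
$$
\sum_{N\le 0}q^{N\min (\alpha -\gamma ,0)}|[\varphi ]_N|<\infty ,\qquad \lim_{N\to -\infty}(P_N\varphi )(0)=0.
$$
It is unique up to an additive constant.
\end{cor}

{\it Proof.} By Theorem 2, regular solutions correspond bijectively to their initial values $f\in \D'_\alpha$. By \eqref{regsum}, $F_\psi$ is locally constant and $[F_\psi ]_j=\langle \Delta_jf,\psi \rangle$. Hence, by Lemma 1, $(D_t^\gamma F)(0)$ exists exactly when $f\in \D'_\gamma$, and then equals $D^{\gamma ,n}f$. By \eqref{Dproj}, the equation $D^{\gamma ,n}f=\varphi$ forces $f=\sum_N'q^{-\gamma N}\Delta_N\varphi +\mathrm{const}$. The first condition says that this $f$ belongs to $\D'_\alpha \cap \D'_\gamma$. The second says that the constant $D^{\gamma ,n}f-\varphi$ vanishes. $\qquad \blacksquare$

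\medskip
The finite domain of dependence found in \cite{K08,KS} characterizes the orders considered there.

\begin{prop}
Let $\varphi \in \D (K^n)$, $\int \varphi \,d^nx\ne 0$, and fix $t\ne 0$. A solution of \eqref{eq}, \eqref{ic} for which $F(t)$ has compact support exists if and only if $\beta /\alpha \in \mathbb N$.
\end{prop}

{\it Proof.} Sufficiency follows from \eqref{mean}. Suppose that such a solution exists and $\beta /\alpha \notin \mathbb N$. For a compactly supported $f$ and large $-N$ we have $[f]_N=(1-q^{-n})q^{nN}\langle f,1\rangle$. Hence $d_N>0$ for large $-N$, which forces $\alpha >1$. By \eqref{modes} and \eqref{EG}, $w_N\Gamma (t,\lambda_N)$ is a constant for large $-N$. Since $d_N+d_{N+1}\ge \dist (\beta ,\alpha \Z )>0$, \eqref{e1} shows that $\liminf_{N\to -\infty}|w_N|=0$. By \eqref{Gam}, the constant is zero, and $w_N=0$ for large $-N$. Thus $\beta N\in \alpha \Z$ for consecutive $N$, a contradiction. $\qquad \blacksquare$

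\section{Well-Posedness}

{\bf 5.1. Bounded solutions.} Fix $1\le r\le \infty$. We say that a solution is {\it $L_r$-bounded} if $\sup_{t\in K}\|F(t)\|_r<\infty$.

\begin{teo}
Suppose that $d_N>0$ for all $N$. The problem \eqref{eq}, \eqref{ic} has an $L_r$-bounded solution if and only if
$$
A:=\|\varphi \|_r+\sup_{N\in \Z}\frac{\|\Delta_N\varphi \|_r}{d_N}<\infty .
$$
This solution, denoted $S(t)\varphi$, is unique, and $\sup_t\|S(t)\varphi \|_r\asymp A$.
\end{teo}

{\it Proof.} Uniqueness follows from Theorem 1. The inequality $A\le C\sup_t\|F(t)\|_r$ follows from \eqref{modes} and \eqref{e4}.

Let $A<\infty$; then \eqref{crit} holds. If $\alpha \le 1$, then $\beta /\alpha \in \mathbb N$, and we use \eqref{mean}. If $\alpha >1$, then $|w_N[\varphi ]_N|\le CA\lambda_N^{1-1/\alpha}$ for $N\le 0$, by \eqref{e1}. We may therefore add $\Gamma (t,0)\sum_{N\le 0}w_N[\varphi ]_N$ to \eqref{sol}, which gives the solution $S(t)\varphi =\varphi +\sum_N(E_N(t)-1)\Delta_N\varphi$. For $t\ne 0$, let $N(t)$ be the largest $N$ with $\lambda_N|t|^\alpha \le 1$. Then
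\begin{equation}\label{S}
S(t)\varphi =P_{N(t)}\varphi +\sum_N\left( E_N(t)-\mathbf 1_{\{N\le N(t)\}}\right) \Delta_N\varphi ,
\end{equation}
and by \eqref{e3},
$$
\|S(t)\varphi \|_r\le \|\varphi \|_r+CA\sum_N\theta (|t|^{-1}q^{-\beta N/\alpha})\le C'A.\qquad \blacksquare
$$

In particular, we obtain the exact range of orders in which test functions give bounded solutions, as they do in \cite[Theorem 1]{K08}.

\begin{cor}
The problem \eqref{eq}, \eqref{ic} has a bounded solution for every $\varphi \in \D (K^n)$ if and only if
\begin{equation}\label{dioph}
d_N>0\ \text{ for all $N$},\qquad \inf_{N\le 0}q^{-nN}d_N>0.
\end{equation}
This solution is unique, is continuous on $K^{n+1}$, and satisfies \eqref{eq} at every point with $t\ne 0$, both operators being given by \eqref{hyp}.
\end{cor}

{\it Proof.} The first condition is necessary by Theorem 1. For $\varphi \in \D (K^n)$, the norm $\|\Delta_N\varphi \|_\infty$ vanishes for large $N$ and equals $(1-q^{-n})q^{nN}|\int \varphi \,d^nx|$ for large $-N$. It remains to apply Theorem 3 with $r=\infty$. If $P_l\varphi =\varphi$, then $P_lF(t)=F(t)$ by \eqref{modes}. The last assertions follow by taking for $\psi$ the indicators of balls of radius $q^{-l}$. $\qquad \blacksquare$

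\medskip
For $\alpha \le 1$, \eqref{dioph} means that $\beta /\alpha \in \mathbb N$. For a fixed $\alpha >1$, the numbers $\beta$ violating \eqref{dioph} form a set of Hausdorff dimension zero. Indeed, apart from a countable set, they satisfy $d_{-N}<q^{-nN}$ for infinitely many $N\in \mathbb N$. On a bounded interval of values of $\beta$, each such inequality defines $O(N)$ intervals of length at most $2q^{-nN}$.

\begin{teo}
The following assertions are equivalent.

{\rm (a)} For every $\varphi \in L_r$, the problem \eqref{eq}, \eqref{ic} has a solution whose $L_r$-norm is bounded on some neighbourhood of $t=0$.

{\rm (b)} For every $\varphi \in L_r$, it has a unique $L_r$-bounded solution, and $\|F(t)\|_r\le C\|\varphi \|_r$ for all $t\in K$.

{\rm (c)} Either $\beta /\alpha \in \mathbb N$, or
\begin{equation}\label{good}
\alpha >1\quad \text{and}\quad \dist (1,\alpha \Z +\beta \Z )>0.
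\end{equation}
If they hold and $r<\infty$, then the solution in {\rm (b)} tends to $\varphi$ in $L_r$ as $t\to 0$.
\end{teo}

{\it Proof.} By \eqref{dN}, (c) means that $\inf_Nd_N>0$. Thus (c) implies (b) by Theorem 3, and (b) obviously implies (a). The last assertion follows from \eqref{S} and \eqref{e3}, since $P_N\varphi \to \varphi$ and $\Delta_N\varphi \to 0$ in $L_r$ as $N\to +\infty$.

Assume (a). By Theorem 1, all $d_N$ are positive. Suppose that $\inf_Nd_N=0$. Then $\alpha >1$ and $\beta /\alpha$ is irrational, so that there are integers $N_1<N_2<\cdots$ with $d_{N_i}\le 4^{-i}$. Choose $\psi_i\in \D (K^n)$ with $\Delta_{N_i}\psi_i=\psi_i$ and $\|\psi_i\|_r=1$, and let $\varphi =\sum_i2^{-i}\psi_i$. By \eqref{modes} and \eqref{e4}, every solution satisfies
$$
\sup \left\{ \|F(t)\|_r:\ |t|\le q^2\lambda_{N_i}^{-1/\alpha}\right\} \ge C^{-1}2^i,
$$
which contradicts (a). $\qquad \blacksquare$

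\medskip
Explicitly, \eqref{good} says that $\alpha >1$, that $\beta /\alpha$ is a rational number $a/b$ in lowest terms, and that $b/\alpha \notin \mathbb N$. It holds whenever $\alpha >1$ and $\beta /\alpha \in \mathbb N$.

\bigskip
{\bf 5.2. The inhomogeneous equation.} Consider the equation
\begin{equation}\label{inh}
D_t^\alpha F-D_x^{\beta ,n}F=H,\quad t\ne 0,
\end{equation}
where $H$ is a radial function on $K\setminus \{0\}$ with values in $L_r(K^n)$. Its solutions are defined as before, with $\langle H(t),\psi \rangle$ added to the right-hand side of \eqref{weak}.

\begin{teo}
The problem \eqref{inh}, \eqref{ic} has an $L_r$-bounded solution for all $\varphi \in L_r$ and all radial $H$ with $\int_K|s|^{\alpha -1}\|H(s)\|_r\,ds<\infty$ if and only if \eqref{good} holds. In this case the $L_r$-bounded solution is unique, and
$$
\sup_{t\in K}\|F(t)\|_r\le C\Big( \|\varphi \|_r+\int_K|s|^{\alpha -1}\|H(s)\|_r\,ds\Big) .
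$$
\end{teo}

{\it Proof.} By Theorem 4, to prove necessity we only have to exclude $\alpha \le 1$. Take a real $\psi \in \D (K^n)$ with $\Delta_0\psi =\psi$, $\|\psi \|_2=1$, and let $H(t)=\omega_0(t)\psi$. For any solution, $u=F_\psi$ satisfies $D^\alpha u=u+\omega_0$, $t\ne 0$. By Lemma 2, $(z_j-1)[u]_j=\delta_{j0}+c\kappa q^j$. Setting $j=0$, we see that $c\ne 0$. Since $[u]_j\to 0$ as $j\to +\infty$, we must have $\alpha >1$.

Now assume \eqref{good}. By Theorem 4, it suffices to construct a solution with $\varphi =0$ satisfying the estimate. For bounded $u\in \mathcal R$ and $t\ne 0$, only $|y|\ge |t|$ contribute to \eqref{hyp}, so that $|(D^\alpha u)(t)|\le C|t|^{-\alpha}\sup |u|$. Also, $f\mapsto \langle D^{\beta ,n}f,\psi \rangle$ is continuous on $L_r$. Therefore $L_r$-bounded solutions of \eqref{inh} can be added termwise, provided that their series converges in $L_r$ uniformly in $t$, and the series of right-hand sides converges in $\D'$ for each $t\ne 0$.

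We begin with $H(t)=\omega_i(t)f$, $f\in L_r$. Put
$$
T_i(t,\lambda )=\frac{E(t,z_i)-E(t,\lambda )}{z_i-\lambda},\qquad T_i(t,z_i)=\sum_je_j'(z_i)\omega_j(t)
$$
(this is a form of Krein's resolvent formula; compare \cite{AKT}). We claim that
\begin{equation}\label{T}
|T_i(t,\lambda_N)|\le C/\max (z_i,\lambda_N).
\end{equation}
If $|\beta N-\alpha i|\le d_0/2$, then $d(\lambda )\ge d_0/2$ between $z_i$ and $\lambda_N$, and we use the bound for $e_j'$ in \eqref{e2}. Otherwise $|z_i-\lambda_N|\asymp \max (z_i,\lambda_N)$, and we use \eqref{e4}. The function $T_i(\cdot ,\lambda_N)$ belongs to $\mathcal R$, vanishes at the origin, and satisfies $(D^\alpha -\lambda_N)T_i=\omega_i$ for $t\ne 0$. For $\lambda_N=z_i$, this follows by bounded convergence as $\lambda \to z_i$.

Let $L=\lfloor \alpha i/\beta \rfloor$, and set
$$
W_i(t)f=z_i^{-1}\left( \omega_i(t)P_Lf-S(t)P_Lf\right) +\sum_N\min (1,\lambda_N/z_i)\,T_i(t,\lambda_N)\Delta_Nf.
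$$
By \eqref{T}, the norm of the $N$-th term does not exceed $Cz_i^{-1}q^{-|\beta N-\alpha i|}\|f\|_r$. Together with Theorem 4, this gives
\begin{equation}\label{W}
W_i(0)f=0,\qquad \sup_t\|W_i(t)f\|_r\le Cz_i^{-1}\|f\|_r.
\end{equation}
The first part of $W_i(t)f$ solves \eqref{inh} with the right-hand side $\omega_i(t)(P_Lf-z_i^{-1}D^{\beta ,n}P_Lf)$. The series solves it with the right-hand side $\omega_i(t)(z_i^{-1}D^{\beta ,n}P_Lf+f-P_Lf)$. Hence $W_i(t)f$ is a solution for $H(t)=\omega_i(t)f$.

In the general case, let $H_k$ be the value of $H$ on the sphere $|t|=q^{-k}$. Since $P_k\delta =\delta -\sum_{i>k}\kappa q^i\omega_i$, for $t\ne 0$ the indicator of the ball $|t|\le q^{-k}$ equals the finite sum $-\kappa \sum_{i>k}q^{i-k}\omega_i(t)$. Hence the indicator of the sphere has the form $\sum_{i>k}c_{i-k}\omega_i(t)$, with $|c_l|\le q^l$. Put
$$
F(t)=\sum_{k\in \Z}\sum_{i>k}c_{i-k}W_i(t)H_k.
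$$
Since $\alpha >1$, \eqref{W} shows that the sum of the norms of the terms is bounded by
$$
C\sum_k\sum_{i>k}q^{i-k-\alpha i}\|H_k\|_r\le C'\sum_kq^{-\alpha k}\|H_k\|_r=\frac{C'}{\kappa}\int_K|s|^{\alpha -1}\|H(s)\|_r\,ds.
$$
Adding termwise, first in $i$ and then in $k$, we conclude that $F$ is the required solution. $\qquad \blacksquare$

\end{document}
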